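# Tight Bounds for Frequency Estimation with One-Sided Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study streaming algorithms that estimate all frequencies over a universe of size $n$ within $\varepsilon\|x\|_p$ and never underestimate. Let $K=\min\{n,n^{1-1/p}/\varepsilon\}$. For streams of polynomial length, Indyk, Narayanan and Woodruff proved that $\Omega(K)$ bits are necessary and $O(K\log n)$ bits suffice. We show that, for every fixed $p>1$ and every stream length $m\ge n$, the space complexity is
$$\Theta\big(K\log(2m/n)\big)$$
for any constant number of passes. The lower bound uses streams generated by a branching random walk. It also shows that, for large $k$, merely listing $k$ candidates that include every heavy hitter takes $\Omega(k\log(m/k))$ bits, which answers a question of Wang. Finally, we close the gap for linear sketches that never overestimate. They need a logarithmic factor more rows than sketches that never underestimate.

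## 1. Introduction

A stream is a word $\sigma\in[n]^m$, and $x_i$ is the number of occurrences of item $i$. Let $1\le p<\infty$ and $0<\varepsilon\le1$. A *no-underestimation $\ell_p$ point query algorithm* outputs a vector $\hat x$ such that, on every stream,

- $\hat x\ge x$ with probability $1$, and
- $\|\hat x-x\|_\infty\le\varepsilon\|x\|_p$ with probability at least $2/3$.

Throughout, $\log=\log_2$ and
$$K=\min\{n,\ n^{1-1/p}/\varepsilon\}.$$

### 1.1 Previous results

To our knowledge, the best previous bounds are the following.

**Streaming.** Indyk, Narayanan and Woodruff [INW] proved that constant-pass no-underestimation algorithms need $\Omega(K)$ bits. This extended a bound of Kamath, Price and Woodruff [KPW] for deterministic algorithms. For $m\ge n$, the Misra–Gries algorithm [MG] uses $O(K\log(2m/K))$ bits. For fixed $p$ and $\varepsilon$, the two bounds differ by a factor $\Omega(\log n)$ at every length $m\ge n$.

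**Deterministic one-pass algorithms.** Wang [Wan] proved that deterministic one-pass estimation with error $m/k$ needs $\Omega(k\log(m/k))$ bits. This settles the deterministic one-pass case for $p=1$. It does not cover randomization or several passes, and it does not give the factor $n^{1-1/p}$. Wang left open whether the bound holds when the algorithm outputs only a list of $k$ candidate heavy hitters, without estimates.

**Linear sketches.** For fixed $p>1$ and $\varepsilon\ge n^{-1/p+\Omega(1)}$, the optimal no-underestimation sketch has $\Theta(K)$ rows [INW]. For sketches that never *over*estimate, [INW] proved the bounds $\Omega(K)$ and $O(pK\log n\log(1/\varepsilon))$.

### 1.2 New results

We close both gaps left in [INW].

**Theorem 1 (main theorem).** *Let $m\ge n$. The following hold with absolute implied constants.*

*(a) If $K\ge10^6$, every $r$-pass no-underestimation $\ell_p$ point query algorithm for streams of length $m$ uses*
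$$\Omega\big(K\log(2m/n)/r\big)$$
*bits. For $p=1$ it uses $\Omega(K\log(2m/K)/r)$ bits.*

*(b) For $p>1$, there is a one-pass no-underestimation $\ell_p$ point query algorithm for streams of length at most $m$ that uses*
$$O\Big(K\big(\log(2m/n)+\tfrac p{p-1}\big)\Big)$$
*bits.*

For fixed $p>1$, the condition $K\ge10^6$ holds for all large $n$. The constant-pass complexity is then $\Theta(K\log(2m/n))$ for every $\varepsilon$ and every $m\ge n$. For example, take $p=2$ and $\varepsilon\ge n^{-1/2}$. The complexity is $\Theta(\varepsilon^{-1}\sqrt n\log n)$ at $m=n^2$ and $\Theta(\varepsilon^{-1}\sqrt n)$ at $m=n$. For $p=1$, part (a) shows that Misra–Gries is optimal even among randomized constant-pass algorithms that never underestimate.

**Theorem 2 (lists of heavy hitters).** *Let $k\ge10^5$ be an integer and let $n,m\ge10^5k$. Suppose an $r$-pass algorithm outputs a list that, with probability $1$, contains every item of frequency at least $m/k$, and that has at most $k$ entries with probability at least $2/3$. Then it uses $\Omega(k\log(m/k)/r)$ bits.*

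The deterministic one-pass case answers Wang's question for all $k$ above an absolute constant.

A *linear sketch* with $d$ rows is a random pair consisting of a matrix $A\in\mathbb R^{d\times n}$ and a decoder that computes $\hat x$ from $Ax$. As in [INW], it *never overestimates* if $\hat x\le x$ for every realization of the pair and every $x\in\mathbb R^n_{\ge0}$. Call coordinate $i$ *accurate* if $\hat x_i\ge x_i-\varepsilon\|x\|_p$.

**Theorem 3 (no-overestimation sketches).** *Let $\varepsilon\le1/4$ and $K\ge10^6$, and consider linear sketches that never overestimate.*

*(a) For every $p\ge1$, $\Theta(K\log(2n/K))$ rows are necessary and sufficient to make each fixed coordinate accurate with probability $2/3$.*

*(b) For fixed $p>1$, $O(K\log n)$ rows suffice to make all coordinates accurate simultaneously with probability $1-1/n$.*

So for fixed $p>1$ and $n^{-1/p+\Omega(1)}\le\varepsilon\le1/4$, the simultaneous guarantee takes $\Theta(K\log n)$ rows without overestimation, against $\Theta(K)$ rows without underestimation.

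We have not optimized constants, and we do not claim that the dependence on $r$ is tight.

### 1.3 Ideas and credit

A memory state of a no-underestimation algorithm certifies upper bounds on the counts seen so far. Along a run, these bounds form an *envelope* that must rise whenever a true count rises.

In our hard stream, the occurrences of an item are the leaves of branching random walks on the time axis. There are $L=\Theta(\log(2m/n))$ generations, and the step size halves in each. Seen from a random leaf, the local rate of its item grows as one zooms in. The slope of an envelope that is independent of the steps does not grow on average. To keep up, the envelope must carry a constant amount of information about the choices along a typical root-to-leaf path. At each scale, a time window of that scale contains $\Theta(KL)$ nodes on average, and the information costs of all scales add up in a single memory state.

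Several ingredients come from earlier work.

- Labelling states by extreme counts is used in [ABJ+, Wan].
- Obtaining a logarithmic factor by adding information across time scales appears in [BGW, BZ].
- Our algorithm puts small hashed counters in front of a heavy-hitter structure, as multistage filters do [EV].
- Section 4 uses the linear-programming reduction and the bucketing of [INW], and incoherent vectors as in [NNW]. Its new rank inequality is proved by a volume argument in the spirit of [DIPW].

Apart from $n,m,p,\varepsilon,K$ and $\mu=m/n$, notation is local to each section.

## 2. The streaming lower bound

An *$r$-pass $s$-bit algorithm*, with $r,s\ge1$, keeps a state in $\{0,1\}^s$. A transition may depend arbitrarily on the state, the current symbol, its position, the pass number and a random seed. The seed is not charged to the memory. The output is a function of the final state and the seed.

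Call a stream of length $m$ *flat* if $\|x\|_\infty\le4\mu$. Theorems 1(a) and 2 both follow from the next statement.

**Theorem 4.** *Let $10^5\le k\le n\le m$, with $k$ real. Suppose an $r$-pass $s$-bit algorithm satisfies $\hat x\ge x$ with probability $1$ on every stream of length $m$. Suppose also that on every flat stream, with probability at least $\gamma>0$,*
$$\hat x_i\le m/k\quad\text{for all but at most } n/10^5 \text{ items } i.\tag{1}$$
*Then*
$$2rs+\log(e/\gamma)\ \ge\ 10^{-9}\,k\log(2m/n).$$

Entropy $H$, mutual information $I$ and divergence $\mathrm{KL}$ are measured in nats. We use two standard facts. Pinsker's inequality bounds total variation distance by $\sqrt{\mathrm{KL}/2}$. If $X_1,\dots,X_a$ are independent given $F$, then
$$\sum_b I(X_b;G\mid F)\le I(X_1,\dots,X_a;G\mid F).\tag{2}$$

### 2.1 The hard distribution

Let $L\ge1$ be the largest integer with $L2^L\le2\mu$. The number $(L+1)2^{L+1}$ exceeds $2\mu$ and is at most $\min\{4L2^L,2^{3L}\}$. Hence
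$$L2^L>\mu/2,\qquad L\ge\tfrac13\log(2\mu).\tag{3}$$
Put
$$N=\lfloor n/1000\rfloor,\quad Q=NL,\quad R=\lceil100n/k\rceil,\quad T=(R+1)2^L,\quad B=\lfloor m/T\rfloor .$$
Then $N\ge n/2000$, $R+1\le102n/k$ and $Q/R\le kL/10^5$. Also $m/T\ge kL/204$, so $B\ge kL/250$. These bounds give the three estimates we need:
$$\frac{m/k}{3LR2^L}\le\frac1{150},\qquad \frac{L+Q/R}{B}\le\frac1{200},\qquad \frac{Q}{R+1}\ge\frac{kL}{204000}.\tag{4}$$

**The branching random walk.** Let $\ell_j=2^{L-j}$ for $0\le j\le L$. Take $Q$ complete binary trees of depth $L$, and label $L$ of them with each item $1,\dots,N$. Write $i(v)$ for the label of the tree that contains node $v$. Each node gets a position $z_v$ as follows, with all choices independent.

- The position of a root is uniform in $\{0,\ell_0,\dots,(R-1)\ell_0\}$.
- A node $v$ of depth $j<L$ draws a step $\xi_v\in\{0,1,2\}$ from the law $\pi=(\frac14,\frac12,\frac14)$. *Both* its children get the position $z_v+\xi_v\ell_{j+1}$.

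By induction, every node of depth $j$ satisfies
$$z_v\in\ell_j\mathbb Z,\qquad 0\le z_v\le T-2\ell_j.\tag{5}$$

**The stream.** Start with the cyclic word $1,2,\dots,n,1,2,\dots$ of length $m$. For $0\le t<T$, *block* $t$ consists of the symbols with indices $tB+1,\dots,(t+1)B$. If more than $B$ leaves have position $t$, call block $t$ *crowded* and leave it unchanged. Otherwise, overwrite the beginning of the block by the labels of the leaves at position $t$, one symbol per leaf, in sorted order.

Call the resulting random stream $\sigma$. Every frequency is at most $\lceil\mu\rceil+L2^L\le4\mu$, so $\sigma$ is always flat.

### 2.2 From an algorithm to an envelope

Put $S=2rs\ln2+\ln(e/\gamma)$, and let $e_i$ denote the $i$th unit vector.

**Lemma 5.** *There are vectors $h(0),\dots,h(m)\in\mathbb Z_{\ge0}^n$, each a function of $\sigma$, such that:*

1. *always $h(\tau+1)\ge h(\tau)+e_{\sigma_{\tau+1}}$ for $0\le\tau<m$;*
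2. *always $h_i(m)\le m/k$ for all but at most $n/10^5$ items $i$;*
3. *$H(h(\tau))\le S$ for every $\tau$.*

*Proof.* Call a seed *sound* if, with that seed, $\hat x\ge x$ on every stream in $[n]^m$. There are finitely many streams, so almost every seed is sound.

Draw independent seeds $\rho_1,\rho_2,\dots$, and let $J$ be the first index for which (1) holds on $\sigma$. Then $\mathbb EJ\le1/\gamma$. So we can fix a sequence of sound seeds for which $\mathbb E_\sigma J\le1/\gamma$. The geometric law maximizes entropy among laws on the positive integers with a given mean, so $H(J)\le\ln(e/\gamma)$.

Given $\sigma$, run the algorithm with the seed $\rho_{J(\sigma)}$ on every stream $\sigma'\in[n]^m$. Let $Z_\tau(\sigma')$ list $2r$ states: for each pass, the state after $\tau$ symbols and the state at the end of the pass. Define
$$h_i(\tau)=\max\big\{\text{number of } i\text{'s in }\sigma'_1\cdots\sigma'_\tau\ :\ \sigma'\in[n]^m,\ Z_\tau(\sigma')=Z_\tau(\sigma)\big\}.$$
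The vector $h(\tau)$ is a function of $(J,Z_\tau(\sigma))$. This proves item 3.

If $Z_m(\sigma')=Z_m(\sigma)$, the two streams produce the same output $\hat x$. Soundness gives $h(m)\le\hat x$, and (1) gives item 2.

For item 1, let $\sigma'$ attain the maximum defining $h_i(\tau)$, and put $\sigma''=\sigma'_1\cdots\sigma'_\tau\sigma_{\tau+1}\cdots\sigma_m$. By induction on the passes, each pass on $\sigma''$ starts in the same state as on $\sigma$ and $\sigma'$. It follows the run on $\sigma'$ for $\tau$ steps and the run on $\sigma$ afterwards. Thus $Z_{\tau+1}(\sigma'')=Z_{\tau+1}(\sigma)$, and $\sigma''$ witnesses $h_i(\tau+1)\ge h_i(\tau)+\mathbf 1[\sigma_{\tau+1}=i]$. ∎

The rest of the proof uses only these three properties. Write $g(t)=h(tB)$ for $0\le t<T$.

### 2.3 Information adds up across scales

Let $F_j$ list the positions of all nodes of depth at most $j$, and let $F_{-1}$ be empty. For $0\le u<\ell_j$, let
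$$G_{j,u}=\big(g(t):0\le t<T,\ t\equiv u \!\!\pmod{\ell_j}\big)$$
be the envelope sampled on a shifted grid. Define
$$I_j=\sum_{u=0}^{\ell_j-1}I(F_j;G_{j,u}\mid F_{j-1}).$$

**Lemma 6.** $\sum_{j=0}^LI_j\le TS$.

*Proof.* Let $P_{t,j}=(g(t-\ell_j),g(t-2\ell_j),\dots)$, keeping only nonnegative times, and let $P_{t,-1}$ be empty. Each $t$ lies on exactly one of the $\ell_j$ shifted grids. Applying the chain rule from left to right along each grid gives
$$I_j=\sum_{t=0}^{T-1}\Big[H\big(g(t)\mid F_{j-1},P_{t,j}\big)-H\big(g(t)\mid F_j,P_{t,j}\big)\Big].$$
The list $P_{t,j-1}$ is a sublist of $P_{t,j}$. So the first entropy is at most $H(g(t)\mid F_{j-1},P_{t,j-1})$. After this replacement the sum over $j$ telescopes, and it is at most $\sum_tH(g(t))\le TS$. ∎

### 2.4 The potential

For an item $i$ and $0\le t<T-\ell_j$, put
$$f_{i,j}(t)=\exp\Big(-\frac{g_i(t+\ell_j)-g_i(t)}{3L\,\ell_j}\Big)\in(0,1].$$
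Define
$$\Psi_j=\frac1{Q2^L}\sum_{v\text{ of depth }j}\ \sum_{u=0}^{\ell_j-1}\mathbb E\,f_{i(v),j}(z_v+u).$$
This is an average of $Q2^j\ell_j=Q2^L$ terms, all well defined by (5). It is close to $1$ when the envelope has small slope near typical nodes of depth $j$. We bound $\Psi_0$ from below, bound the decrease in each generation, and bound $\Psi_L$ from above.

**Lemma 7 (roots).** $\displaystyle\Psi_0\ge1-\frac1{50}-\frac1{150}-\sqrt{\frac{I_0}{2Q2^L}}.$

*Proof.* Let $z'$ be uniform in $\{0,\ell_0,\dots,(R-1)\ell_0\}$ and independent of everything else. For a root $v$, the value $f_{i(v),0}(z_v+u)$ is a $[0,1]$-valued function of $(z_v,G_{0,u})$. By Pinsker's inequality,
$$\mathbb Ef_{i(v),0}(z_v+u)\ge\mathbb Ef_{i(v),0}(z'+u)-\sqrt{I(z_v;G_{0,u})/2}.$$
By (2) and concavity, the average of the last term over $v$ and $u$ is at most $\sqrt{I_0/(2Q2^L)}$.

Now fix the envelope, and let $i$ be an item with $h_i(m)\le m/k$. Use $e^{-y}\ge1-y$, telescope over the values of $z'$, and apply (4):
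$$\mathbb E_{z'}f_{i,0}(z'+u)\ge1-\frac{g_i(u+R\ell_0)-g_i(u)}{3LR\ell_0}\ge1-\frac1{150}.$$
The remaining items label at most a fraction $(n/10^5)/N\le1/50$ of the roots. ∎

**Lemma 8.** *For $y_0,y_1,y_2\in[0,1]$ and any law $\nu$ on $\{0,1,2\}$,*
$$\sum_b\nu_by_b\ \ge\ \tfrac12\big(\sqrt{y_0y_1}+\sqrt{y_1y_2}\big)-4\,\mathrm{KL}(\nu\|\pi).$$

*Proof.* Let $\omega=\max_by_b-\min_by_b$. Then
$$\sum_b\pi_by_b-\frac{\sqrt{y_0y_1}+\sqrt{y_1y_2}}2=\frac{(\sqrt{y_0}-\sqrt{y_1})^2+(\sqrt{y_1}-\sqrt{y_2})^2}4\ge\frac{(y_0-y_1)^2+(y_1-y_2)^2}{16}\ge\frac{\omega^2}{32}.$$
By Pinsker's inequality and the AM–GM inequality,
$$\sum_b(\pi_b-\nu_b)y_b\le\omega\sqrt{\mathrm{KL}(\nu\|\pi)/2}\le\frac{\omega^2}{32}+4\,\mathrm{KL}(\nu\|\pi).$$
Subtracting the second inequality from the first proves the lemma. ∎

**Lemma 9 (one generation).** *For $0\le j<L$, we have $\Psi_{j+1}\ge\Psi_j-8I_{j+1}/(Q2^L)$.*

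*Proof.* Put $\ell=\ell_{j+1}$. There are $Q2^{L-1}$ pairs $(v,u)$ with $v$ of depth $j$ and $0\le u<\ell$. For such a pair, let $i=i(v)$ and
$$y_b=f_{i,j+1}(z_v+u+b\ell),\qquad b=0,1,2.$$
The slope of $g_i$ on an interval is the average of its slopes on the two halves. Therefore
$$f_{i,j}(z_v+u)=\sqrt{y_0y_1},\qquad f_{i,j}(z_v+u+\ell)=\sqrt{y_1y_2}.$$
So $\Psi_j$ is the average over the pairs of $\frac12\mathbb E(\sqrt{y_0y_1}+\sqrt{y_1y_2})$. Both children of $v$ sit at $z_v+\xi_v\ell$, so $\Psi_{j+1}$ is the average of $\mathbb E\,y_{\xi_v}$.

Condition on $(F_j,G_{j+1,u})$. This determines $y_0,y_1,y_2$, because $\ell$ divides $z_v$. Let $\nu$ be the conditional law of $\xi_v$. The step $\xi_v$ has law $\pi$ and is independent of $F_j$, so $\mathbb E\,\mathrm{KL}(\nu\|\pi)=I(\xi_v;G_{j+1,u}\mid F_j)$. Lemma 8 gives
$$\Psi_{j+1}\ge\Psi_j-\frac4{Q2^{L-1}}\sum_u\sum_vI(\xi_v;G_{j+1,u}\mid F_j).$$
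Given $F_j$, the steps at depth $j$ are independent and are determined by $F_{j+1}$. By (2), the double sum is at most $I_{j+1}$. ∎

The loss in Lemma 9 is linear in the information. The square-root loss from Pinsker's inequality alone would cancel the factor $L$ that we want to gain.

**Lemma 10 (leaves).** $\displaystyle\Psi_L\le\frac{11}{12}+\frac1{200}.$

*Proof.* Fix a leaf $v$. Let $Y$ be the number of other leaves in its tree that have position $z_v$. If block $z_v$ is not crowded, item 1 of Lemma 5 gives $g_{i(v)}(z_v+1)-g_{i(v)}(z_v)\ge Y$. Hence
$$\mathbb Ef_{i(v),L}(z_v)\le\mathbb Ee^{-Y/(3L)}+\Pr[\text{block }z_v\text{ is crowded}].\tag{6}$$

Each step is a sum of two fair bits. So the displacement from a node of depth $j$ to a given leaf below it is a sum of two independent uniform elements of $\{0,\dots,\ell_j-1\}$. It takes fewer than $2\ell_j$ values, each with probability at most $1/\ell_j$. Two independent copies of it therefore agree with probability between $1/(2\ell_j)$ and $1/\ell_j$.

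*First moment.* For $1\le j\le L$, the depth-$j$ node on the path to $v$ has a sibling at the same position. This sibling has $\ell_j$ leaves in its subtree, and together they contribute between $1/2$ and $1$ to $\mathbb EY$. Thus
$$L/2\le\mathbb EY\le L.$$

*Second moment.* Fix another leaf $w$ of the same tree. Condition on the position of the root and on the steps of all proper ancestors of $v$ or $w$. This determines $z_v$ and $z_w$. Deleting the paths from the root to $v$ and $w$ leaves at most $2L$ subtrees, and the positions of their roots are also determined. A subtree rooted at depth $j$ has $\ell_j$ leaves, each of which lands on $z_v$ with conditional probability at most $1/\ell_j$. Counting $w$ as well, the conditional expectation of $Y$ is at most $2L+1\le3L$. Therefore
$$\mathbb EY^2=\sum_w\mathbb E\big[\mathbf 1[z_w=z_v]\,Y\big]\le3L\,\mathbb EY.$$
Since $e^{-y}\le1-y+y^2/2$ for $y\ge0$,
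$$\mathbb Ee^{-Y/(3L)}\le1-\frac{\mathbb EY}{3L}+\frac{\mathbb EY^2}{18L^2}\le1-\frac{\mathbb EY}{6L}\le\frac{11}{12}.$$

*Crowding.* A root position plus a uniform element of $\{0,\dots,\ell_0-1\}$ is uniform on $R2^L$ values. So a leaf of another tree lands on $z_v$ with probability at most $1/(R2^L)$. The expected number of leaves other than $v$ at $z_v$ is thus at most $L+Q/R$. Crowding requires at least $B$ such leaves. By Markov's inequality and (4), it has probability at most $1/200$.

Substituting both bounds into (6) proves the lemma. ∎

### 2.5 Completing the proofs

*Proof of Theorem 4.* Let $\theta=TS/(Q2^L)=(R+1)S/Q$. Lemmas 6, 7, 9 and 10 give
$$\sqrt{\theta/2}+8\theta\ \ge\ \frac1{12}-\frac1{50}-\frac1{150}-\frac1{200}\ >\ \frac1{20}.$$
Hence $\theta\ge10^{-3}$. By (4) and (3),
$$2rs+\log(e/\gamma)\ \ge\ S\ \ge\ \frac{10^{-3}\,kL}{204000}\ \ge\ 10^{-9}\,k\log(2\mu).\qquad∎$$

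*Proof of Theorem 1(a).* On a flat stream, with probability at least $2/3$, every $i$ satisfies
$$\hat x_i\le4\mu+4\varepsilon\mu n^{1/p}\le8m/K.$$
Apply Theorem 4 with $k=K/8$ and $\gamma=2/3$, and note that $2rs+\log(e/\gamma)\le5rs$. For $p=1$, apply the bound just proved to streams over the first $\lfloor K\rfloor$ items. ∎

*Proof of Theorem 2.* Use only the first $n'=10^5k$ items. Set $\hat x_i=m$ for listed items and $\hat x_i=m/k$ for the others. This never underestimates, and (1) holds for the universe $[n']$ whenever the list has at most $k$ entries. Apply Theorem 4 and use $\log(2m/n')\ge\frac1{17}\log(m/k)$. ∎

**Remark.** Theorem 4 tolerates a success probability as small as $2^{-ck\log(2m/n)}$ for a small constant $c>0$. Theorem 1(a) also holds if only each fixed coordinate is within the error bound with probability $2/3$. Indeed, by Markov's inequality, the minimum of $12$ independent copies satisfies (1) with probability at least $1-10^5\cdot3^{-12}>2/3$.

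## 3. A matching algorithm

We prove Theorem 1(b). Here all bits kept between symbols are charged, including the random bits.

We use the following standard guarantee of [MG]. With $b\le n$ counters, on a stream of length $M\le m$ with frequency vector $x$, the Misra–Gries algorithm keeps a $b$-sparse nonnegative integer vector $y$ and the number $d\le M/b$ of its decrement steps. They satisfy $x_i-d\le y_i\le x_i$ for all $i$. We call $y_i+d$ its *upper estimate*; it lies in $[x_i,x_i+M/b]$. For $m\ge n$, the state can be encoded in $O(b\log(2m/b))$ bits.

Let $q=p/(p-1)$. It suffices to achieve error $800\varepsilon\|x\|_p$, since replacing $\varepsilon$ by $\varepsilon/800$ multiplies $K$ by at most $800$. If $K=n$, store $x$ exactly in $\lceil\log\binom{m+n}n\rceil=O(n\log(2\mu))$ bits. So assume $K=n^{1/q}/\varepsilon<n$, and put
$$D=n/K=\varepsilon n^{1/p}.$$
Let $A$ be the largest integer $A\ge0$ with $\mu8^{qA}\le D$, or let $A=0$ if there is none. In both cases
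$$D<\mu8^{q(A+1)},\qquad 8^A\le n^{1/q}\le K.\tag{7}$$
For $0\le a\le A$, set
$$b_a=\lceil K2^{-a}\rceil\le2K2^{-a},\qquad c_a=\lceil\mu4^{qa}\rceil\le2\mu4^{qa}.$$

**The algorithm.** There are levels $0,\dots,A$, and the stream enters level $0$. Each level counts the number $M_a$ of symbols it has received.

A level $a<A$ has $b_a$ counters and an independent universal hash function $\phi_a:[n]\to[b_a]$. It divides its input into *epochs* of $b_ac_a$ symbols and resets its counters to zero at the start of each epoch. When it receives $i$, it inspects counter $\phi_a(i)$. If that counter is below $16c_a$, the level increments it and *absorbs* the symbol. Otherwise it *forwards* the symbol to level $a+1$.

Level $A$ runs Misra–Gries with $b_A$ counters. Let $U_i$ be its upper estimate, and put
$$\hat x_i^{(1)}=U_i+\sum_{a<A}16c_a\Big\lceil\frac{M_a}{b_ac_a}\Big\rceil.$$
In parallel, run a second copy of Misra–Gries with $b_A$ counters on the whole stream, and let $\hat x^{(2)}$ be its upper estimate. Output the coordinatewise minimum of $\hat x^{(1)}$ and $\hat x^{(2)}$.

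**No underestimation.** Level $a$ absorbs at most $16c_a$ copies of any item per epoch. So $\hat x^{(1)}\ge x$ for every choice of hash functions. Also $\hat x^{(2)}\ge x$.

**Few symbols reach the deep levels.** Put $X=n^{1/q}\|x\|_p=K\varepsilon\|x\|_p$. By Hölder's inequality, $M_0=\|x\|_1\le X$.

Fix $a<A$ and condition on $\phi_0,\dots,\phi_{a-1}$. This fixes the input of level $a$. An occurrence of an item $i$ with $x_i\le8c_a$ is forwarded only if at least $8c_a$ occurrences of other items in its epoch hash to $\phi_a(i)$. The expected number of such occurrences is at most $c_a$, so this has probability at most $1/8$.

At most $m/c_a\le n4^{-qa}$ items have $x_i>8c_a$. By Hölder's inequality, their total frequency is at most $4^{-a}X$. Therefore
$$\mathbb EM_{a+1}\le\tfrac18\mathbb EM_a+4^{-a}X,$$
and induction gives $\mathbb EM_a\le8\cdot4^{-a}X$. It follows that
$$\mathcal E=\frac{16}K\sum_{a=0}^A2^aM_a$$
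has expectation at most $256\varepsilon\|x\|_p$. With probability at least $2/3$, we have $\mathcal E\le768\varepsilon\|x\|_p$.

**Accuracy.** The error of $\hat x^{(2)}$ is at most $2^A\|x\|_1/K$. If $A=0$, this is at most $\varepsilon\|x\|_p$. The same holds if $\|x\|_p\le2^{-qA}n^{1/p}$, because $x$ is integral and hence
$$\|x\|_1\le\|x\|_p^p\le2^{-pA}X.$$

In the remaining case, $A\ge1$ and $\varepsilon\|x\|_p>2^{-qA}D\ge\mu4^{qA}$. Then for all $i$ simultaneously,
$$\hat x_i^{(1)}-x_i\le\frac{M_A}{b_A}+\sum_{a<A}\Big(\frac{16M_a}{b_a}+16c_a\Big)\le\mathcal E+11\mu4^{qA}.$$
This is at most $779\varepsilon\|x\|_p$ with probability at least $2/3$.

**Space.** The hashed counters use
$$\sum_{a<A}O\big(K2^{-a}(\log(2\mu)+qa)\big)=O\big(K(\log(2\mu)+q)\big)$$
bits. By (7), $m/b_A\le\mu D2^A\le\mu^28^{q(A+1)}2^A$. So each copy of Misra–Gries uses $O(K2^{-A}(\log(2\mu)+q(A+1)))$ bits, which is within the same bound.

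The hash functions and the numbers $M_a$ use $O((A+1)\log(2m))$ bits. By (7), $A\le\log K$ and $\log(2m)\le\log(2\mu)+q\log K$, so this too is $O(K(\log(2\mu)+q))$. This proves Theorem 1(b). ∎

## 4. Linear sketches that never overestimate

### 4.1 A rank inequality

The sketching lower bounds of [INW] use a theorem of Fan and Hoffman [FH]: an $N\times N$ matrix with unit diagonal and absolute row sums $O(T)$ has rank $\Omega(N/T)$. We gain a logarithmic factor when the off-diagonal entries are nonpositive.

**Lemma 11.** *Let $W$ be a nonnegative $N\times N$ matrix with zero diagonal and with all row and column sums at most $T$. Let $k$ be an integer with $1\le k\le N$ and $kT\le N/8$. Then*
$$\operatorname{rank}(\mathrm{Id}-W)\ge\frac k4\log\frac Nk-\frac12.$$

*Proof.* Let $M=\mathrm{Id}-W$, let $V$ be its column space, and let $d=\dim V\ge1$. Write $y_i^-=\max\{-y_i,0\}$. The set
$$C=\Big\{y\in V:\ y_i\le1\text{ for all }i,\ \ \sum_iy_i^-\le N/8\Big\}$$
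is compact and convex, and it has positive volume in $V$. By the column-sum bound, $M\mathbf 1_S\in C$ for every $k$-element set $S\subseteq[N]$.

Choose such a set $S$ uniformly at random, and independently choose $y$ uniformly in $C$. Put $Y=M\mathbf 1_S+y/3$. By convexity, $Y\in\frac43C$.

For $w\in V$, let $\Gamma(w)=\{i:w_i>1/3\}$. The vector $M\mathbf 1_S$ is nonpositive outside $S$, so
$$w\in M\mathbf 1_S+\tfrac13C\quad\Longrightarrow\quad\Gamma(w)\subseteq S.\tag{8}$$

Every $i\in S\setminus\Gamma(Y)$ satisfies $(W\mathbf 1_S)_i+y_i^-/3\ge2/3$. Since $W$ has zero diagonal and $y$ is independent of $S$,
$$\mathbb E\sum_{i\in S}\Big((W\mathbf 1_S)_i+\frac{y_i^-}3\Big)\le NT\Big(\frac kN\Big)^2+\frac13\cdot\frac kN\cdot\frac N8\le\frac k6.$$
Thus $\mathbb E|S\setminus\Gamma(Y)|\le k/4$, and $|\Gamma(Y)|\ge k/2$ with probability at least $1/2$.

On the other hand, the density of $Y$ at $w\in V$ is
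$$\Pr_S\big[w\in M\mathbf 1_S+\tfrac13C\big]\big/\operatorname{vol}(\tfrac13C).$$
By (8), the numerator is at most $(k/N)^{|\Gamma(w)|}$. Integrating over those $w\in\frac43C$ with $|\Gamma(w)|\ge k/2$ gives
$$\tfrac12\le4^d\,(k/N)^{k/2}.$$
Taking logarithms proves the lemma. ∎

### 4.2 The lower bound in Theorem 3(a)

Put $T=4n/K$. Let $v^{(i)}$ have entry $1$ at coordinate $i$ and $1/T$ elsewhere. Since $n/K\ge\varepsilon n^{1/p}$,
$$\varepsilon\|v^{(i)}\|_p\le\varepsilon+\varepsilon n^{1/p}/T\le1/2.$$
By averaging, we can fix the matrix $A$ and the decoder so that $\hat x_i\ge1/2$ on input $v^{(i)}$ for all $i$ in a set $U$ with $|U|\ge2n/3$. The decoder never overestimates, so for $i\in U$,
$$\min\{x_i:\ x\ge0,\ Ax=Av^{(i)}\}\ge1/2.$$

By linear-programming duality, the row space of $A$ contains a vector $z\le e_i$ with $\langle z,v^{(i)}\rangle\ge1/2$. Thus $z_j\le0$ for $j\ne i$, and
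$$z_i-\frac1T\sum_{j\ne i}|z_j|\ \ge\ \frac12\ \ge\ \frac{z_i}2.$$
So $z_i>0$, and the entries of $z/z_i$ outside coordinate $i$ have absolute sum at most $T/2$.

Take these normalized vectors as rows, one for each $i\in U$, and keep the columns in $U$. The result is a matrix $\mathrm{Id}-W$ of rank at most $d$, where $W\ge0$ has zero diagonal and row sums at most $T/2$. At most half of the columns of $W$ have sum above $T$. Delete them together with the corresponding rows. This leaves $N\ge n/3$ indices.

For $k=\lfloor K/100\rfloor$, we have $kT\le n/25\le N/8$ and $N/k\ge33n/K$. Lemma 11 gives $d=\Omega(K\log(2n/K))$. ∎

### 4.3 The upper bounds in Theorem 3

Let $b=\lceil8K\rceil$. If $b\ge n$, store $x$ itself. Otherwise $K=n^{1-1/p}/\varepsilon$, and $D=n/K=\varepsilon n^{1/p}$ exceeds $8$.

Use a uniformly random permutation to split $[n]$ into $b$ buckets of size $\lfloor n/b\rfloor$ or $\lceil n/b\rceil$. Write $j\sim i$ if $j\ne i$ and the two items share a bucket. Within each bucket, assign to the items unit vectors $u_j$ of dimension $O(\log D)$ with $|\langle u_i,u_j\rangle|\le1/2$ for $j\sim i$. Normalized random sign vectors show that such vectors exist.

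For each bucket, store $\alpha=\sum_jx_j$ and $\beta=\sum_jx_ju_j$, where the sums run over the bucket. This takes $O(K\log D)$ rows. Using the bucket of $i$, output
$$\hat x_i=2\langle u_i,\beta\rangle-\alpha=x_i-\sum_{j\sim i}\big(1-2\langle u_i,u_j\rangle\big)x_j.$$
For every $x\ge0$,
$$x_i-2\sum_{j\sim i}x_j\ \le\ \hat x_i\ \le\ x_i.$$

The case $x=0$ is trivial, so scale $x$ to have $\varepsilon\|x\|_p=1$. Then $\|x\|_1\le K$. Condition on which bucket contains $i$. The other members of that bucket form a uniformly random set of fixed size, which contains each $j\ne i$ with probability at most $(\lceil n/b\rceil-1)/(n-1)\le1/b$. So $\sum_{j\sim i}x_j$ has mean at most $1/8$. By Markov's inequality, coordinate $i$ is accurate with probability at least $3/4$. This completes part (a).

For part (b), let $p'=\min\{p,2\}$ and $w_j=\min\{x_j,1\}$. By the power mean inequality,
$$\sum_jw_j^2\le\sum_jx_j^{p'}\le n\big(\|x\|_p/n^{1/p}\big)^{p'}=KD^{1-p'}.$$
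If coordinate $i$ is not accurate, then $\sum_{j\sim i}w_j>1/2$. Under the conditioning above, the events $j\sim i$ are pairwise nonpositively correlated. So this sum has mean at most $1/8$ and variance at most $\sum_jw_j^2/b\le D^{1-p'}/8$. By Chebyshev's inequality, coordinate $i$ fails to be accurate with probability at most $D^{1-p'}$.

Take the coordinatewise maximum of
$$t=\Big\lceil\frac{2\log n}{(p'-1)\log D}\Big\rceil$$
independent copies. It never overestimates, and each coordinate fails with probability at most $n^{-2}$. A union bound makes all coordinates accurate with probability $1-1/n$. The number of rows is $O(tK\log D)=O(K\log n/(p'-1))$. ∎

## References

[ABJ+] M. Ajtai, V. Braverman, T. S. Jayram, S. Silwal, A. Sun, D. P. Woodruff, S. Zhou. The white-box adversarial data stream model. PODS 2022. arXiv:2204.09136.

[BGW] M. Braverman, S. Garg, D. P. Woodruff. The coin problem with applications to data streams. FOCS 2020.

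[BZ] M. Braverman, O. Zamir. Optimality of frequency moment estimation. STOC 2025. arXiv:2411.02148.

[DIPW] K. Do Ba, P. Indyk, E. Price, D. P. Woodruff. Lower bounds for sparse recovery. SODA 2010.

[EV] C. Estan, G. Varghese. New directions in traffic measurement and accounting: focusing on the elephants, ignoring the mice. *ACM Transactions on Computer Systems* 21 (2003).

[FH] K. Fan, A. J. Hoffman. Lower bounds for the rank and location of the eigenvalues of a matrix. *National Bureau of Standards Applied Mathematics Series* 39 (1954).

[INW] P. Indyk, S. Narayanan, D. P. Woodruff. Frequency estimation with one-sided error. SODA 2022. arXiv:2111.03953.

[KPW] A. Kamath, E. Price, D. P. Woodruff. A simple proof of a new set disjointness with applications to data streams. CCC 2021. arXiv:2105.11338.

[MG] J. Misra, D. Gries. Finding repeated elements. *Science of Computer Programming* 2 (1982).

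[NNW] J. Nelson, H. L. Nguyễn, D. P. Woodruff. On deterministic sketching and streaming for sparse recovery and norm estimation. *Linear Algebra and its Applications* 441 (2014).

[Wan] Y. Wang. Tight streaming lower bounds for deterministic approximate counting. SODA 2025. arXiv:2406.12149.
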